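# Retractions of Iteration Trees

Claude

*Autonomous unpublished manuscript*

## 1. Definition of the Retractions

These notes give a short proof of Mitchell's theorem [M] on extending a strategy for normal iteration trees to arbitrary trees. The theorem is stated in Section 3, where earlier work is also discussed.

### Notation

We work in ZFC. As in [St], a premouse $P$ comes with a degree of soundness, and its ultrapowers are formed at that degree. A *segment* $P\trianglelefteq R$ is an initial segment, where lowering the degree counts as passing to a proper segment. We write $o(P)$ for the height of $P$, and $P\|\mu$ for $P$ cut at $\mu$ with no top extender.

The *successor cardinals* of $P$ are the ordinals $\kappa^{+P}$ for infinite $\kappa\in P$, where $\kappa^{+P}=o(P)$ if there is no larger cardinal. The *level* of an extender $F$ is the segment $Q$ of degree $0$ whose top extender is $F$. The *index* of $F$ is $o(Q)$, and $\mu_F=\operatorname{crit}(F)^{+Q}$.

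Let $\rho(P)$ be the projectum of $P$ at its degree, except that $\rho(Q)=\operatorname{len}(F)$ when $Q$ is the level of $F$. We say that

$$P\text{ admits }\mu\quad\text{if}\quad \mu=\kappa^{+P}\text{ for some infinite }\kappa<\rho(P).$$

An extender $F$ *applies* to $P$ if $P$ admits $\mu_F$ and agrees below $\mu_F$ with the level of $F$. The exception in the definition of $\rho$ only forbids an ultrapower whose critical point is the length of the top extender, as do the rules of [MS].

We use three standard facts.

**(F1)** If $\mu$ is a cardinal of $P$, then $P$ and $P\|\mu$ have the same cardinals below $\mu$. So if $P$ admits $\mu$, it admits every successor cardinal of $P\|\mu$.

**(F2)** Let $F$ have level $Q$ and critical point $\kappa$. Then $F$ is generated by the ordinals below $\operatorname{len}(F)$, and
$$\kappa<\operatorname{len}(F)\le i_F(\kappa),\qquad \rho_1(Q)\le\operatorname{len}(F).$$
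If $F$ applies to $P$, then $U=\operatorname{ult}(P,F)$ agrees with $Q$ below $o(Q)=\operatorname{len}(F)^{+U}$ and has no extender with this index. The restriction of $i_F$ to $P\|\mu_F$ does not depend on $P$.

**(F3)** An *embedding* between premice of degree $k$ is the canonical extension of a $\Sigma_0$-elementary map between their $k$th reducts. It is required to preserve cardinals, and the critical point and length of the top extender. Ultrapower maps, compositions, and the maps induced on direct limits of iterations are embeddings. An embedding $\pi:P\to R$ restricts to an embedding of each $P'\trianglelefteq P$ into a segment $\pi(P')\trianglelefteq R$, and $P'\mapsto\pi(P')$ is strictly increasing.

No definition of premouse is fixed in [M], and any for which these facts hold will do. They hold for Jensen indexing [St, Chapter 2], with $\operatorname{len}(F)=i_F(\kappa)$. They also hold for Mitchell–Steel indexing when, as in [M], ultrapowers and embeddings act on whole premice (see [S, §2]). There $\operatorname{len}(F)$ is the maximum of the natural length of $F$ and the largest cardinal of $Q$. The translation to the squashed type III ultrapowers of [MS] is treated neither in [M] nor here.

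A *partial embedding* $\pi$ from $N$ to $N'$ is a family of embeddings $P\to\pi(P)\trianglelefteq N'$, compatible under restriction, where $P$ ranges over a downward closed set of segments of $N$. It is *total* if $N$ is in this set. Partial embeddings compose in the obvious way.

If $P\in\operatorname{dom}\pi$ and $\mu=\kappa^{+P}$, we put $\pi(\mu)=\pi(\kappa)^{+\pi(P)}$. This is the ordinary value when $\mu\in P$. If $P$ admits $\mu$, then $\pi(P)$ admits $\pi(\mu)$. Two maps *agree up to* $\mu$ if they agree on $N\|\mu$ and at $\mu$.

The following is a form of the Shift Lemma.

**Lemma 1.1.** *Let $\varphi:Q\to Q'$ be an embedding between the levels of $E$ and $F$. Suppose that $E$ applies to $P$, and that $h:P\to R$ is an embedding which agrees with $i_F\circ\varphi$ on $P\|\mu_E$. Then there is a unique embedding $\sigma:\operatorname{ult}(P,E)\to R$ with $\sigma\circ i_E=h$ and $\sigma{\restriction}Q=\varphi$. It agrees with $\varphi$ up to every ordinal admitted by $Q$.*

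*Proof.* On the reducts put $\sigma(i_E(f)(a))=h(f)(\varphi(a))$. For every set $A$ measured by $E$,
$$a\in i_E(A)\iff\varphi(a)\in i_F(\varphi(A))=h(A).$$
By Łoś's theorem $\sigma$ is well defined and $\Sigma_0$-elementary, and we take its canonical extension. Preservation of cardinals is an issue only at degree $0$. There it follows from (F1), since each cardinal of the ultrapower is at most $i_E(\theta)$ for some cardinal $\theta$ of $P$.

Members of $Q$ are represented by functions in $P\|\mu_E$, so $\sigma{\restriction}Q=\varphi$. The last assertion holds because $R$ agrees with $\operatorname{ult}(Q',F)$ below their common cardinal $i_F(\operatorname{crit}F)$. ∎

An *iteration tree* has an order $\prec$, well founded models $N_y$, and extenders $F_y$ from the sequence of $N_y$. We write $Q_y$ for the level of $F_y$, $\kappa_y$ for its critical point, $\mu_y$ for $\mu_{F_y}$, and $y^*$ for the predecessor of $y+1$. The requirements are these:

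1. $N_{y+1}=\operatorname{ult}(N^*_{y+1},F_y)$, where $N^*_{y+1}$ is any segment of $N_{y^*}$ to which $F_y$ applies. If this segment is proper, $y+1$ is a *drop*.
2. $\kappa_y\le\operatorname{len}(F_w)$ whenever $y^*\le w<y$.
3. The branch below a limit node $y$ is cofinal in $y$, has finitely many drops, and has direct limit $N_y$.

Thus indices need not increase, extenders may overlap, and drops in model or degree may be gratuitous. For $z\preceq y$ the tree gives a partial embedding $i_{zy}$ from $N_z$ to $N_y$. "For large $z$" always means for all sufficiently large $z$.

**Lemma 1.2.** *Let $c$ be a branch with no last node. For large $x\in c$ let $\pi_x$ be a total partial embedding from $N_x$ to $R$, with $\pi_y\circ i_{xy}\subseteq\pi_x$ for $x\prec y$. Then $c$ has finitely many drops, and there is a total $\pi$ from its limit $N_c$ to $R$ with $\pi\circ i_{xc}=\pi_x$ for large $x$.*

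*Proof.* The segments $\pi_x(N_x)$ of $R$ never increase, and they decrease at each drop. Pass to the direct limit once they are constant. ∎

**Lemma 1.3.** *Let $z<y$, let $\eta$ be the least index used in $[z,y)$, and let $u$ be the first node there at which it is used.*

*(a) The models $N_x$, $z\le x\le y$, agree below $\eta$, and $Q_u\trianglelefteq N_z$.*

*(b) If $u<x\le y$, then $\eta$ is a successor cardinal of $N_x$ and is not an index there. Hence if $u<x<y$, then $o(Q_x)>\operatorname{len}(F_x)\ge\eta$, and $Q_x$ admits everything that $Q_u$ admits.*

*(c) If $y$ is a limit, then $\operatorname{crit}(i_{xy})>\eta$ for large $x\prec y$.*

*Proof.* Use induction on $y$. The successor step follows from (F1) and (F2), and at a limit it suffices to prove (c). Apply the induction hypothesis to the least index $\eta'$ used in $(u,y)$. It shows that all late extenders have length at least $\eta'>\eta$, so any of them with critical point at most $\eta$ moves $\eta$. If cofinally many such extenders were used on the branch, the ordinals $i_{xy}(\eta)$ would descend infinitely often. ∎

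### Basic definitions

Let $y[\mu]$ be the least $z\le y$ such that $Q_w$ admits $\mu$ for all $w\in[z,y)$. Lemma 1.3 gives:

**(1)** If $y[\mu]<y$, then the models from $y[\mu]$ to $y$ agree below $\mu$, and $\mu$ is a successor cardinal of $N_y$. If also $y$ is a limit, then $\operatorname{crit}(i_{zy})>\mu$ for large $z\prec y$.

Call a tree *nearly normal* if always $y^*=y[\mu_y]$ and $N^*_{y+1}$ is the longest segment of $N_{y^*}$ admitting $\mu_y$. The choice of extenders is unrestricted. The rule makes sense because $F_y$ applies to $Q_w$ for all $w\in[y^*,y]$. In particular $\kappa_y<\operatorname{len}(F_w)$ for these $w$.

**Lemma 1.4.** *The following hold in a nearly normal tree.*

*(a) Let $y=w+1$ and $z=w^*$, and suppose that $i_{zy}(\mu)$ is defined. Then either*

- *(i) $\mu<\kappa_w$ and $y[\mu]=z[\mu]$; or*
- *(ii) $z[\mu]=z$, $\ y[i_{zy}(\mu)]=y$, and every segment of $N_z$ admitting $\mu$ is in $\operatorname{dom}i_{zy}$.*

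*(b) Let $y$ be a limit, and let $\mu=i_{zy}(\mu^z)$ for large $z\prec y$. If $y[\mu]<y$, then $\operatorname{crit}(i_{zy})>\mu$ and $z[\mu]=y[\mu]$ for large $z\prec y$. If $y[\mu]=y$, then $z[\mu^z]=z$ for large $z\prec y$.*

*Proof.* (a) If $\mu$ is collapsed in $N^*_y$, then $i_{zy}(\mu)$ is collapsed in $N_y$, and (ii) follows from (1). So let $\mu$ be a successor cardinal of $N^*_y$.

If $\mu<\mu_w$, then by (F1) all the levels used in $[z,w]$ admit $\mu$, which gives (i).

If $\mu\ge\mu_w$, then any premouse which admits $\mu$ and agrees with $N_z$ below $\mu$ also admits $\mu_w$. The minimality of $z$ and the maximality of $N^*_y$ now give the first and last parts of (ii). Since $i_{zy}(\kappa_w)\ge\operatorname{len}(F_w)$, the level $Q_w$ does not admit $i_{zy}(\mu)$. This gives the middle part.

(b) The first assertion follows from (1). If $z[\mu^z]<z$, then by induction along the branch (i) holds at every later step. Hence $\mu=\mu^z$ and $y[\mu]=z[\mu]<y$. ∎

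A retraction exhibits every model of a tree as a copy of a model from a fixed initial part. An old extender is a copy of one used in that part. A new extender leaves unchanged the node being copied.

**Definition 1.5.** Let $\delta$ be a node of a nearly normal tree, and let each node which carries an extender be designated *old* or *new*. A *retraction onto $\delta$* assigns to each node $y$ a node $\bar y\le\delta$ and a partial embedding $j_y$ from $N_{\bar y}$ to $N_y$, subject to the following conditions.

- **(R1)** The nodes below $\delta$ are old. If $y\le\delta$, then $\bar y=y$ and $j_y$ is the identity.
- **(R2)** If $y=w+1$, $z=w^*$ and $w$ is new, then $\bar y=\bar z$ and $j_y=i_{zy}\circ j_z$.
- **(R3)** If $y=w+1$, $z=w^*$ and $w$ is old, then $\bar y=\bar w+1$, $\ \bar z=(\bar w)^*$ and $j_w(Q_{\bar w})=Q_w$. The map $j_y$ is total. It agrees with $j_w$ on $Q_{\bar w}$ and up to every ordinal which $Q_{\bar w}$ admits.
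- **(R4)** If $z\preceq y$, then $\bar z\preceq\bar y$ and $j_y\circ i_{\bar z\bar y}\subseteq i_{zy}\circ j_z$. If $y$ is a limit, then $\bar y=\sup_{z\prec y}\bar z$, and the inclusion is an equality for large $z\prec y$.
- **(R5)** If $j_y(\mu)$ is defined and $t=y[j_y(\mu)]$, then $\bar t=\bar y[\mu]$. Moreover $j_t$ agrees with $j_y$ up to $\mu$, and every segment of $N_{\bar t}$ admitting $\mu$ is in $\operatorname{dom}j_t$.

Along a branch, $j_y$ is total after each old extender, and it can cease to be total only at a drop caused by a new extender.

**Proposition 1.6.** *Suppose that a retraction onto $\delta$ is given on the nodes below $y$, where $y>\delta$.*

*(a) If $y=w+1$, it extends to $y$ with $w$ new. It also extends with $w$ old, provided that $\bar w<\delta$ and $j_w(Q_{\bar w})=Q_w$.*

*(b) Let $y$ be a limit and $c=\{\bar z:z\prec y\}$. If $c$ has a largest member, the retraction extends to $y$. Otherwise $c$ is a branch with finitely many drops, and $N_c$ embeds into a segment of $N_y$. The retraction then extends to $y$ provided that $c=\{x:x\prec\sup c\}$.*

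*Proof.* (a) Put $z=w^*$.

If $w$ is to be new, define $\bar y$ and $j_y$ by (R2). Only (R5) needs proof. Apply Lemma 1.4(a) to $j_z(\mu)$. In case (i), (R5) at $y$ is inherited from $z$. In case (ii) we have $t=y$, and (R5) at $z$ gives $\bar z[\mu]=\bar z$. It also shows that each segment of $N_{\bar z}$ admitting $\mu$ is in $\operatorname{dom}j_z$. The image of such a segment admits $j_z(\mu)$, so it is in $\operatorname{dom}i_{zy}$.

If $w$ is to be old, apply (R5) at $w$ to $\mu_{\bar w}$. It says that $\bar z=(\bar w)^*$, that $j_z$ and $j_w$ agree up to $\mu_{\bar w}$, and that $N^*_{\bar w+1}\in\operatorname{dom}j_z$. The image of this segment admits $\mu_w$, so it is a segment of $N^*_y$. Put $\bar y=\bar w+1$, and obtain $j_y$ from Lemma 1.1 with
$$\varphi=j_w{\restriction}Q_{\bar w},\qquad h=i_{zy}\circ j_z{\restriction}N^*_{\bar y}.$$
This gives (R3) and (R4).

To check (R5), suppose first that $Q_{\bar w}$ admits $\mu$. Then $j_y$ agrees with $j_w$ up to $\mu$, and $Q_w$ admits $j_y(\mu)$, so (R5) is inherited from $w$. Otherwise either $\mu$ is collapsed in $N_{\bar y}$, or its cardinal predecessor is at least $\operatorname{len}(F_{\bar w})$. Each of these properties is preserved by $j_y$, so $Q_w$ does not admit $j_y(\mu)$. Then $t=y$ and $\bar y[\mu]=\bar y$, and $j_y$ is total.

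(b) By (R2)–(R4), $c$ is a branch. If it has a largest member, then all late extenders on the branch to $y$ are new. We put $\bar y=\bar z$ and $j_y=i_{zy}\circ j_z$ for large $z\prec y$. Otherwise cofinally many are old, so $i_{zy}\circ j_z$ is total for large $z$. By (R4) it depends only on $\bar z$, and Lemma 1.2 applies. We put $\bar y=\sup c$ and let $j_y$ be the resulting map. In both cases (R4) holds.

For (R5), let $\nu=j_y(\mu)$. For large $z\prec y$ write $\mu=i_{\bar z\bar y}(\mu^z)$, so that $\nu=i_{zy}(j_z(\mu^z))$. We use (R5) at $z$ and Lemma 1.4(b) at $y$. We also use that lemma at $\bar y$, unless $\bar y=\bar z$.

If $t=y$, then $\bar z[\mu^z]=\bar z$ for large $z$, and so $\bar y[\mu]=\bar y$. The map $j_y$ either is total or has the same domain as $j_z$.

If $t<y$, then $\bar z[\mu^z]=\bar t$ for large $z$. Hence $\bar y[\mu]=\bar t$, and the maps $i_{\bar z\bar y}$ and $i_{zy}$ are eventually the identity up to $\mu$ and $\nu$ respectively. So $j_y$ agrees up to $\mu$ with $j_z$, and therefore with $j_t$. The condition on $\operatorname{dom}j_t$ is inherited from $z$. ∎

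## 2. Two Properties of Retractions

The first property describes what happens when a single new extender is followed by old ones. The tree replays the interval over which the new extender reached back.

**Proposition 2.1.** *Given a retraction onto $\delta$, suppose that $\delta$ is new, that $y=\delta+1+\xi$, and that all nodes in $(\delta,y)$ are old. Put $i=i_{\delta^*,\delta+1}$. Then:*

1. *$\bar y=\delta^*+\xi$.*
2. *$j_y$ agrees with $i$ up to $\mu_\delta$.*
3. *Every segment of $N_{\bar y}$ admitting $\mu_\delta$, in particular $Q_{\bar y}$, is in $\operatorname{dom}j_y$.*
4. *$Q_w$ admits $i(\mu_\delta)$ for $\delta<w<y$.*

*Proof.* Every level used in $[\delta^*,\delta]$ admits $\mu_\delta$, so clause 4 follows from the other clauses at earlier nodes. We prove those by induction on $\xi$. If $\xi=0$, then $j_y=i$. The successor step is (R3). At a limit, (R4) gives $\bar y=\delta^*+\xi$, and $j_y$ is total. By (1), for large $z\prec y$ the maps $i_{\bar z\bar y}$ and $i_{zy}$ are the identity up to $\mu_\delta$ and $i(\mu_\delta)$ respectively. So $j_y$ agrees with $j_z$ up to $\mu_\delta$. ∎

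The second property is that compatible retractions compose.

**Proposition 2.2.** *Let $y\mapsto(\bar y,j_y)$ and $y\mapsto(y',k_y)$ be retractions of the same tree. Suppose that a node $w$ is old for the second exactly when $w$ is old for the first and $\bar w$ is old for the second. Then $(\bar y)'=y'$ and $j_y\circ k_{\bar y}\subseteq k_y$ for all $y$.*

*Proof.* Use induction on $y$. The equation $(\bar y)'=y'$ is read off from (R2)–(R4). For $z\prec y$ we have
$$j_y k_{\bar y}\, i_{z'y'}\subseteq j_y\, i_{\bar z\bar y}\, k_{\bar z}\subseteq i_{zy}\, j_z k_{\bar z}\subseteq i_{zy}k_z .$$
If $y$ is a limit, the right side is $k_y i_{z'y'}$ for large $z$. This suffices, since the ranges of the maps $i_{z'y'}$ exhaust $N_{y'}$.

If $y=w+1$, take $z=w^*$. When $w$ is new for the second retraction, the display is the required inclusion. When $w$ is old, the total maps $j_yk_{\bar y}$ and $k_y$ agree on the range of $i_{z'y'}$ by the display. They agree on $Q_{w'}$ by (R3) and the induction hypothesis at $w$. So they are equal, by the uniqueness in Lemma 1.1. ∎

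## 3. Normalization in a Single Tree

A tree is *normal* if its indices increase, $y^*$ is the least $z$ with $\kappa_y<\operatorname{len}(F_z)$, and $N^*_{y+1}$ is as long as possible. For a class $\mathcal G$ of premice, $\mathfrak s_{\mathcal G}$ is the partial function which picks the unique cofinal branch with limit in $\mathcal G$. As usual, an iteration strategy must also keep the ultrapowers at successor steps well founded.

**Theorem 3.1** (Mitchell). *Let $\mathcal G$ be a class of well founded premice, closed under $\Sigma_0$-elementary submodels. If $\mathfrak s_{\mathcal G}$ is an iteration strategy for normal trees on $M$, then $M$ has an iteration strategy $\mathfrak s^*_{\mathcal G}$ for arbitrary trees, and every branch it chooses has its limit in $\mathcal G$.*

Submodels are taken up to isomorphism and include segments. So any premouse which embeds into a segment of a member of $\mathcal G$ is in $\mathcal G$.

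The argument in [M] builds a transfinite sequence of trees, and at limit stages assembles new intervals from direct limits. Several steps are marked there as unfinished, and drops are treated in outline. Four ideas below come from it: replaying an interval, tolerating deadwood, cutting a node back to an earlier stage, and recognizing a branch by embedding its limit into a member of $\mathcal G$.

The closest complete proof I know is Schlutzenberg's [S]. It treats transfinite stacks of normal trees, assuming only a condensation property of the strategy. Related treatments are due to Steel [St], Jensen [J], and Siskind and Steel [SS]. A retraction is a pared-down form of Schlutzenberg's inflation. Proposition 2.2 corresponds to his commutativity of inflation [S, §6], and the termination argument below is adapted from his comparison inflation [S, §5]. Lemma 1.4 is a relative of [St, Proposition 8.2.1].

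The simplification is to build one nearly normal tree, which is only ever lengthened, and to read the branches of the given tree off its retractions. No embeddings between different trees, direct limits of trees or factor trees are needed. There is one kind of limit step, and the rule $y^*=y[\mu_y]$ lets the construction run without separate cases for drops.

We first extend the hypothesis from normal to nearly normal trees.

**Lemma 3.2.** *In any tree, suppose that $z<x=y[\mu_y]$, that all indices used in $[z,x)$ exceed $\kappa_y$, and that $F_y$ applies to some segment of $N_z$. Then $F_y$ applies to the same segments of $N_z$ as of $N_x$, and these are proper segments of both.*

*Proof.* Take $u$ and $\eta$ as in Lemma 1.3 for $[z,x)$. Then $\mu_y=\kappa_y^{+Q_x}\le\eta$. By Lemma 1.3(b) and the minimality of $x$, the level $Q_u$ does not admit $\mu_y$. Since $\rho_1(Q_u)\le\operatorname{len}(F_u)$, no longer segment of $N_z$ admits it either. Some shorter segment does, so $\mu_y<\eta$. Thus $\mu_y$ is collapsed in $Q_u$, as otherwise $Q_u$ would admit it. The segments in question therefore lie below $\eta$, where $N_z$ and $N_x$ agree. ∎

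Call a tree on $M$ *good* if its limit models are in $\mathcal G$. A good normal tree follows $\mathfrak s_{\mathcal G}$, so it is determined by its extenders.

**Lemma 3.3.** *Let $\mathcal X$ be good and nearly normal. If it has a last model, then its nearly normal extension by any extender of that model is well founded. If it has limit length, then it has exactly one cofinal branch with limit in $\mathcal G$.*

*Proof.* We discard the deadwood. Call $w<y$ *live at $y$* if the index of $F_w$ is smaller than all indices used in $(w,y)$. Let $K_y$ be the closure of $\{0\}\cup\{w+1:w\text{ is live at }y\}$. By Lemma 1.3 the node of least index in any interval $[z,y)$ is live at $y$, so $y\in K_y$. If $z\in K_y$, the nodes live at $z$ are just those below $z$ which are live at $y$.

We show by induction that the extenders live at $y$ form a good normal tree $\mathcal W_y$. When its nodes are named by the members of $K_y$, it will satisfy:

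> $(*)$ The model at $z$ is $N_z$. A successor node is a drop in $\mathcal W_y$ exactly when it is one in $\mathcal X$, and otherwise it has the same predecessor in both trees. The two branches below a limit node have a common tail.

The nodes live at $y+1$ are $y$ and those live at some $t\in K_y$. The extender $F_y$ has the least index in $[t,y]$, so $Q_y\trianglelefteq N_t$. We may therefore extend $\mathcal W_t$ normally by $F_y$. Let $z\in K_t$ be the predecessor in this extension.

The live nodes $u<z$ have $\operatorname{len}(F_u)\le\kappa_y$, so $z\le y^*$. The first live node $u\ge z$ has $\kappa_y<\operatorname{len}(F_u)$ and has the least index in $[z,y]$. So either $z=y^*$, or by Lemma 3.2 both trees drop to the same premouse. In either case the ultrapowers coincide. This proves $(*)$ and the first assertion.

Let $y$ be a limit, and let $\mathcal W$ be the union of the $\mathcal W_z$ for $z\in K_y\cap y$. It suffices to show that the cofinal branches of $\mathcal W$ and of $\mathcal X{\restriction}y$ have the same drop-free tails. By $(*)$ and induction along the tail, such a tail in $\mathcal W$ is one in $\mathcal X$, with the same embeddings. The converse holds in the same way for tails contained in $K_y$.

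It remains to see that if $w+1$ lies on a drop-free tail $c$ of a cofinal branch of $\mathcal X{\restriction}y$, then $w$ is live at $y$. The intervals $[v^*,v]$ with $w+1\prec v+1\in c$ cover $(w,y)$, and all indices used in $[v^*,v]$ are at least $\mu_v$. By Lemma 1.3(b) we need only show that $\mu_v\ge o(Q_w)$ for these $v$.

Let $v$ be the first exception. Then $F_w$ has the least index in $[w,v^*)$. As $v+1$ is not a drop, $\mu_v$ is a successor cardinal of $N_{v^*}$. It is below $o(Q_w)$, so $Q_w$ admits it, and hence so does every level used in $[w,v^*)$. This contradicts $v^*=v[\mu_v]$. ∎

It follows that **in a good nearly normal tree, retractions always extend through limit nodes**. Indeed, in Proposition 1.6(b) the model $N_c$ embeds into a segment of $N_y$, so it lies in $\mathcal G$. By uniqueness, $c$ is the branch which the tree chose at $\sup c$.

Now let $\mathcal T$ be an arbitrary tree on $M$, with models $M_\alpha$, extenders $E_\alpha$, levels $P_\alpha$, order $\prec_{\mathcal T}$ and maps $i^{\mathcal T}_{\beta\alpha}$. We may assume that

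$$P_\xi\text{ admits }\mu_{E_\alpha}\text{ whenever }\alpha^*\le\xi\le\alpha. \tag{2}$$

For if $\alpha^*<\alpha[\mu_{E_\alpha}]$, Lemma 3.2 lets us take the latter node as the predecessor of $\alpha+1$, keeping $M^*_{\alpha+1}$. This alters predecessors only at drops. It leaves the models and the drop-free tails of branches unchanged, and a branch is determined by any of its tails. So a strategy for the altered trees gives one for all trees.

By recursion along $\mathcal T$ we construct:

- a good nearly normal tree $\mathcal X$, for which we keep the notation of Section 1;
- increasing nodes $\delta_\alpha$ of $\mathcal X$, and total partial embeddings $\sigma_\alpha$ from $M_\alpha$ to $N_{\delta_\alpha}$;
- a *label* $\ell(w)$ for each extender $F_w$, recording which extender of $\mathcal T$ it copies;
- for each $\gamma$, a retraction $y\mapsto(y|\gamma,\ j^\gamma_y)$ onto $\delta_\gamma$, whose old nodes are those with label less than $\gamma$.

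We begin with $\delta_0=0$ and $\sigma_0=\mathrm{id}$. Stage $\alpha$ ends with last node $\delta_\alpha$ and all labels less than $\alpha$. At that point the retraction onto $\delta_\alpha$ starts as the identity. The branches of $\mathcal X$ are supplied by Lemma 3.3, so we have only to choose extenders and labels. The induction hypotheses are these.

- **(H1)** $w|\ell(w)=\delta_{\ell(w)}$, and $\ell(w|\gamma)=\ell(w)$ for $\gamma>\ell(w)$.
- **(H2)** For $\beta<\alpha$, we have $\delta_\alpha|\beta=\delta_\beta$ exactly when $\beta\prec_{\mathcal T}\alpha$. In that case $\sigma_\alpha\circ i^{\mathcal T}_{\beta\alpha}\subseteq j^\beta_{\delta_\alpha}\circ\sigma_\beta$.
- **(H3)** Suppose that $\beta<\alpha$ and $P_\xi$ admits $\theta$ for all $\xi\in[\beta,\alpha)$. Then $\sigma_\alpha$ and $\sigma_\beta$ agree up to $\theta$, and $Q_w$ admits $\sigma_\beta(\theta)$ for all $w\in[\delta_\beta,\delta_\alpha)$.

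By (H1) and Proposition 2.2,

$$(y|\gamma)|\beta=y|\beta\quad\text{and}\quad j^\gamma_y\circ j^\beta_{y|\gamma}\subseteq j^\beta_y\qquad(\beta\le\gamma). \tag{3}$$

Suppose that $y$ is the current last node, that $x=y|\gamma<\delta_\gamma$, and that $Q_x\in\operatorname{dom}j^\gamma_y$. To *copy from $\gamma$* is to set
$$Q_y=j^\gamma_y(Q_x),\qquad \ell(y)=\ell(x).$$
By (3), $y|\beta=x|\beta$ for all $\beta\le\gamma$. Hence $y|\ell(y)=\delta_{\ell(y)}$, and

$$y|\beta<\delta_\beta,\quad \ell(y|\beta)=\ell(y),\quad j^\beta_y(Q_{y|\beta})=Q_y\qquad(\ell(y)<\beta\le\gamma). \tag{4}$$

So by Proposition 1.6 the retractions onto $\delta_\beta$, for $\beta\le\gamma$, all extend to $y+1$, and (H1) is preserved for them.

### Successor stages

Suppose that stage $\alpha$ is complete and $\mathcal T$ uses $E_\alpha$. Write $\delta=\delta_\alpha$, and set $Q_\delta=\sigma_\alpha(P_\alpha)$ and $\ell(\delta)=\alpha$. This node satisfies (H1), and it is new for every retraction so far. By (2) and (H3), $\sigma_{\alpha^*}$ agrees with $\sigma_\alpha$ up to $\mu_{E_\alpha}$, and $\delta^*\le\delta_{\alpha^*}$.

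Now copy from $\alpha$ repeatedly until a node $y$ with $y|\alpha=\delta_{\alpha^*}$ is reached. Proposition 2.1 shows that this can be done. Put $\delta_{\alpha+1}=y$.

The segment $\sigma_{\alpha^*}(M^*_{\alpha+1})$ admits $\mu_\delta$. By Proposition 2.1 it is in the domain of $j^\alpha_y$, and this map agrees with $i=i_{\delta^*,\delta+1}$ up to $\mu_\delta$. So Lemma 1.1 applies to
$$\varphi=\sigma_\alpha{\restriction}P_\alpha,\qquad h=j^\alpha_y\circ\sigma_{\alpha^*}{\restriction}M^*_{\alpha+1},$$
and it yields $\sigma_{\alpha+1}$. In particular $M_{\alpha+1}$ is well founded.

For $\beta\le\alpha$ we have $y|\beta=\delta_{\alpha^*}|\beta$, which equals $\delta_\beta$ exactly when $\beta\preceq_{\mathcal T}\alpha^*$. For such $\beta$,
$$\sigma_{\alpha+1}\, i^{\mathcal T}_{\beta,\alpha+1}\subseteq j^\alpha_y\,\sigma_{\alpha^*}\, i^{\mathcal T}_{\beta\alpha^*}\subseteq j^\alpha_y\, j^\beta_{\delta_{\alpha^*}}\sigma_\beta\subseteq j^\beta_y\,\sigma_\beta .$$
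This is (H2).

For (H3), let $P_\alpha$ admit $\theta$. By Lemma 1.1, $\sigma_{\alpha+1}$ agrees with $\sigma_\alpha$ up to $\theta$. The ordinal $\sigma_\alpha(\theta)$ is admitted by $Q_\delta$, so it is a successor cardinal of $N_{\delta+1}$ and is at most $i(\mu_\delta)$. For $\delta<w<y$, the level $Q_w$ admits $i(\mu_\delta)$ and agrees with $N_{\delta+1}$ below it. Hence $Q_w$ admits $\sigma_\alpha(\theta)$. Together with (H3) at $\alpha$, this gives (H3) at $\alpha+1$.

### Limit stages

Let $\lambda$ be a limit ordinal. So far $\mathcal X$ has limit length $\iota=\sup_{\gamma<\lambda}\delta_\gamma$, and we add the node $\iota$. At each node $y\ge\iota$ consider
$$b(y)=\{\gamma<\lambda: y|\gamma=\delta_\gamma\}.$$
By (3) and (H2), if $\gamma\in b(y)$ then $b(y)\cap\gamma=\{\beta:\beta\prec_{\mathcal T}\gamma\}$. So $b(y)$ is a branch of $\mathcal T$. Also $j^\gamma_y$ is total once $\gamma$ exceeds the labels of the finitely many extenders causing drops on the branch to $y$.

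**We keep copying until $b(y)$ is cofinal in $\lambda$.**

Suppose that $b(y)$ is bounded. Take $\gamma_0<\lambda$ such that $b(y)\subseteq\gamma_0$ and $j^\gamma_y$ is total for all $\gamma\ge\gamma_0$. For such $\gamma$ we have $y|\gamma<\delta_\gamma$, so we can copy from $\gamma$. The resulting label lies in $b(y)$, hence below $\gamma_0$. By (4), the extender and label are therefore the same as those obtained by copying from $\gamma_0$. With this common choice all the retractions extend to $y+1$, and (H1) is preserved.

The process stops before $|\iota|^+$. Otherwise consider the branch of $\mathcal X$ below the node $|\iota|^+$. For each $\gamma<\lambda$, (R3) and (R4) show that $w\mapsto w|\gamma$ is injective on those $w$ of label less than $\gamma$ for which $w+1$ is on the branch. Its values are below $\iota$. All labels are below $\lambda\le\iota$, so the branch has at most $|\iota|$ successor nodes. This is impossible, since it is cofinal in $|\iota|^+$.

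Let $\delta_\lambda$ be the node at which the process stops, and define
$$\mathfrak s^*_{\mathcal G}(\mathcal T{\restriction}\lambda)=b=b(\delta_\lambda).$$
This depends only on $\mathcal T{\restriction}\lambda$. For $\gamma\in b$ put $\pi_\gamma=j^\gamma_{\delta_\lambda}\circ\sigma_\gamma$. These maps are eventually total, and $\pi_\gamma\circ i^{\mathcal T}_{\beta\gamma}\subseteq\pi_\beta$ by (H2) and (3). By Lemma 1.2, $b$ has finitely many drops, and we obtain a total $\sigma_\lambda$ from $M_b$ to $N_{\delta_\lambda}$. So $M_b$ is well founded, and (H2) holds when $\mathcal T$ follows $b$.

It remains to verify (H3). Let $P_\xi$ admit $\theta$ for all $\xi\in[\beta,\lambda)$, and put $\nu=\sigma_\beta(\theta)$.

**Claim.** *If $\delta_\beta\le y\le\delta_\lambda$, then for large $\gamma<\lambda$ we have $y|\gamma\ge\delta_\beta$, and $j^\gamma_y$ is the identity up to $\nu$. If $y<\delta_\lambda$, then $Q_y$ admits $\nu$.*

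*Proof.* For $y<\iota$ this follows from (R1) and the earlier instances of (H3). We continue by induction on $y$. The second assertion follows from the first, because $Q_y=j^\gamma_y(Q_{y|\gamma})$ and $\delta_\beta\le y|\gamma<\iota$. The first passes from $y$ to $y+1$ by (R3).

Let $y$ be a limit. By (1), choose $z\prec y$ above $\delta_\beta$ such that $i_{zy}$ is total with critical point above $\nu$. Take $\gamma$ so large that the claim holds at $z$ and $j^\gamma_z$ is total. Then $y|\gamma\ge z|\gamma\ge\delta_\beta$.

The branch from $z|\gamma$ to $y|\gamma$ can drop only in degree. For the maps $j^\gamma_x$ are total for $z\preceq x\preceq y$, so they would carry a collapse of $\mu_{w|\gamma}$ in $N_{w^*|\gamma}$ to a collapse of $\mu_w$ in $N_{w^*}$. Hence (R4) shows that $j^\gamma_y\circ i_{z|\gamma,\,y|\gamma}$ is the identity up to $\nu$. Both factors preserve order, so the same is true of each. ∎

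For large $\gamma\in b$ we have $\sigma_\lambda\circ i^{\mathcal T}_{\gamma\lambda}=j^\gamma_{\delta_\lambda}\circ\sigma_\gamma$, and $\operatorname{crit}(i^{\mathcal T}_{\gamma\lambda})>\theta$ by (1). By the claim, $\sigma_\lambda$ agrees up to $\theta$ with $\sigma_\gamma$, and hence with $\sigma_\beta$. This proves (H3) and completes the construction.

### Membership in $\mathcal G$

We have an iteration strategy, and each $M_b$ embeds into a segment of $N_{\delta_\lambda}$. If $\delta_\lambda$ is a limit, it follows that $M_b\in\mathcal G$. The hypothesis of the theorem places only limit models in $\mathcal G$, so for successor $\delta_\lambda$ one more observation is needed.

**Lemma 3.4.** *Every successor model $N_{\delta+1}$ of a good nearly normal tree is in $\mathcal G$.*

*Proof.* Cut the tree off after $\delta+1$ and put $y_0=\delta$. Given $y_n$, start a retraction onto $y_n$ with $y_n$ new. Copy as in Proposition 2.1 until a node $y_{n+1}$ retracting to $y_n$ is reached, and there use the copy $j_{y_{n+1}}(Q_{y_n})$.

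By that proposition, $\kappa_{y_{n+1}}$ and $\mu_{y_{n+1}}$ are the images of $\kappa_{y_n}$ and $\mu_{y_n}$ under the ultrapower by $F_{y_n}$. Thus $\mu_{y_{n+1}}$ is admitted by $N_{y_n+1}$ and by all levels used in $(y_n,y_{n+1}]$, but not by $Q_{y_n}$. So $y_{n+1}+1$ has predecessor $y_n+1$ and is not a drop.

After $\omega$ rounds let $c$ be the cofinal branch with limit in $\mathcal G$. By Proposition 2.1 and induction on $n$, each $w\in(y_n,y_{n+1}]$ satisfies
$$\kappa_w<\kappa_\delta\qquad\text{or}\qquad\kappa_w\ge\kappa_{y_{n+1}}\ge\operatorname{len}(F_{y_n}).$$
All indices used after $\delta$ exceed $\kappa_\delta$. So by Lemma 1.3(c), the late extenders on $c$ satisfy the second alternative, which implies $w^*>y_n$. Hence for large $n$ the first node of $c$ above $y_n$ is $y_n+1$. Therefore $c$ passes through $\delta+1$ and does not drop afterwards, and $N_{\delta+1}$ embeds into $N_c\in\mathcal G$. ∎

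Thus $M_b\in\mathcal G$ in every case, and Theorem 3.1 is proved.

## References

[J] R. Jensen, *Manuscript on fine structure, inner model theory, and the core model below one Woodin cardinal*, §§3.6–3.7.

[M] W. Mitchell, *Embeddings of iteration trees*, arXiv:math/9204209.

[MS] W. Mitchell and J. Steel, *Fine Structure and Iteration Trees*, Lecture Notes in Logic 3, Springer, 1994.

[S] F. Schlutzenberg, *Iterability for (transfinite) stacks*, J. Math. Logic 21 (2021), 2150008; arXiv:1811.03880.

[SS] B. Siskind and J. Steel, *Full normalization for mouse pairs*, arXiv:2207.11065.

[St] J. Steel, *A Comparison Process for Mouse Pairs*, Lecture Notes in Logic, Cambridge University Press, 2022.
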